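\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\Count}{\mathrm{Count}}
\newcommand{\Coeff}{\mathrm{Coeff}}
\newcommand{\CW}{\mathrm{CW}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\title[Tilings modulo $p$, and the complexity of zeta functions]{Tilings modulo $p$,\\ and the complexity of zeta functions over finite fields}
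\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the number of helical tilings by an arbitrary set of Wang tiles, modulo $p$, in terms of point counts over finite fields of characteristic $p$. We use this to show that computing the zeta function of a variety over a finite field is $\PSPACE$-complete. For every fixed prime $p$, it is $\PSPACE$-complete to decide whether $p$ divides $\#X(\F_{p^n})$, with $n$ in binary, even when $X$ is a plane curve with a bounded number of monomials. It is also $\PSPACE$-complete to decide whether a system of quadratic equations satisfies the Chevalley--Warning congruence over all finite extensions. Earlier hardness results for point counting did not go beyond $\sP$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
We set out to do two things:
\begin{enumerate}
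\item to realize counts of periodic tilings, modulo $p$, as counts of points on varieties in characteristic $p$, and
\item to determine from this the computational complexity of the zeta function of a variety over a finite field.
\end{enumerate}
The first is a short calculation with norms. We concentrate here on explaining the second.

Let $X$ be a scheme of finite type over $\F_p$, and put $N_n(X) := \#X(\F_{p^n})$. The zeta function of $X$ is
\begin{equation}\label{eq: zeta}
\zeta(X,t) = \exp\Big( \sum_{n \geq 1} N_n(X) \frac{t^n}{n} \Big) = \sum_{n \geq 0} a_n(X) t^n .
\end{equation}
It is a rational function by Dwork's theorem \cite{Dw60}. When $p$ and the number of variables are fixed, Lauder and Wan \cite{LW08} compute the zeta function of a hypersurface in time polynomial in its degree. When the number of variables grows, or the exponents are written in binary, the known algorithms take exponential time.

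How hard is the general problem? For $n$ in unary, computing $N_n(X)$ is an ordinary counting problem, and it is $\sP$-complete. But $\zeta(X,t)$ can have exponentially many zeros and poles, and the usual procedure for recovering it uses $N_n(X)$ for exponentially large $n$. One should therefore ask for $N_n(X)$ or $a_n(X)$ with $n$ in \emph{binary}. A single point of $X(\F_{p^n})$ is then too long to write down, and nothing places the problem in $\sP$. To our knowledge its complexity had not been determined, beyond the $\sP$-hardness and the exponential algorithms just mentioned. We show that the answer is $\PSPACE$, and that the full difficulty is already present in the last base $p$ digit of the number of points on a plane curve.

\subsection{The idea of the proof}
Let $q$ be a power of $p$, and let $f = \sum_{\tau} x^{e_\tau}$ be a Laurent polynomial. For $x \in \F_{q^n}^{\times}$, the norm of $f(x)$ down to $\F_q$ is
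\begin{equation}\label{eq: intro norm}
\Nm f(x) = f(x) f(x^q) \cdots f(x^{q^{n-1}}).
\end{equation}
Picture the $n$ factors arranged on a circle, which Frobenius rotates by one step. To expand the product is to choose a monomial $\tau_i$ at each site $i \in \Z/n$. Summing over $x$ retains the choices for which
\begin{equation}\label{eq: intro congruence}
\sum_i q^i e_{\tau_i} \equiv 0 \pmod{q^n-1}.
\end{equation}

Now take exponents of the form $e_\tau = \alpha_\tau + \beta_\tau q + \gamma_\tau q^L$, with coefficients much smaller than $q$. No carries occur in \eqref{eq: intro congruence}, so it breaks up into $n$ equations, the $i$th of which involves only the sites $i$, $i-1$ and $i-L$. These are the neighbor relations on a helix with $L$ sites in each turn, and the equations can be made to say that adjacent Wang tiles match. So the sum of \eqref{eq: intro norm} over $x$ counts tilings modulo $p$. It can also be read off from point counts on the Kummer curves $y^{q-1}f(x) = a$.

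One turn of the helix can hold a configuration of a machine with about $L$ cells of memory, and successive turns can hold successive configurations. The degree of $f$ thus provides space, and the degree of the field extension provides time. We use a single tile set for all inputs, which keeps the number of monomials bounded. The input is hidden in $n$.

\subsection{Formulation of the problem}

\subsubsection{Encoding}
An affine scheme $X \subset \A^r$ over $\F_p$ is given by a list of equations, each of which is a list of monomials with their coefficients. All integers, including the exponents and the extension degree $n$, are written in binary. Completeness refers to deterministic polynomial-time many-one reductions.

\subsubsection{Three decision problems}
The integers $N_n(X)$ and $a_n(X)$ can have exponentially many digits, so we ask for one digit at a time. For a fixed prime $p$, consider the following problems.
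\begin{itemize}
\item $\Count_p$: given $X$ and $n$, decide whether $p \mid N_n(X)$.
\item $\Coeff_p$: given $X$ and $n$, decide whether $p \mid a_n(X)$.
\item $\CW_p$: given $X$, decide whether $p \mid N_n(X)$ for all $n \geq 1$.
\end{itemize}
The last one asks whether $X$ satisfies the conclusion of the Chevalley--Warning theorem over every finite extension. Its input is $X$ alone.

\subsection{Statement of results}
We begin with the upper bound, in which $p$ may be part of the input.

\begin{thm}\label{thm: upper}
Given $p$, $X$, $n$ and $i$, the $i$th digits of $N_n(X)$ and $a_n(X)$, in base $2$ or in base $p$, can be computed in polynomial space. The problems $\Count_p$, $\Coeff_p$ and $\CW_p$ lie in $\PSPACE$.
\end{thm}

Our main result is a matching lower bound for a single sequence of plane curves.

\begin{thm}\label{thm: main}
For every prime $p$ there are a power $q$ of $p$ and a polynomial $\Phi \in \F_p[x,y,z]$ such that $\Count_p$ is $\PSPACE$-complete when restricted to the plane curves
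\[
C_L \colon \ \Phi(x,y,x^{q^L}) = 0, \qquad L \geq 1.
\]
\end{thm}

The curves $C_L$ are geometrically reducible. If we allow a bounded number of queries, we can use smooth irreducible curves instead.

\begin{thm}\label{thm: smooth}
For every prime $p$ there are a power $q$ of $p$ and a Laurent polynomial $F \in \F_p[x^{\pm 1},z]$ with the following properties. For $L \geq 1$ and $a \in \F_q^{\times}$, the smooth projective model $X_{L,a}$ over $\F_q$ of
\[
y^{q-1} F(x,x^{q^L}) = a
\]
is geometrically irreducible. Computing $\#X_{L,a}(\F_{q^n}) \bmod p$ from this equation and $n$ is $\PSPACE$-hard, under polynomial-time reductions making $q-1$ non-adaptive queries.
\end{thm}

Finally, large exponents can be traded for many variables.

\begin{thm}\label{thm: quadrics}
For every prime $p$, each of $\Count_p$, $\Coeff_p$ and $\CW_p$ is $\PSPACE$-complete when restricted to systems of equations of degree at most $2$.
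\end{thm}

\begin{remark}
By Theorem \ref{thm: main}, an oracle that counts points over explicitly given finite fields does not suffice to solve $\Count_p$ in polynomial time, unless $\mathrm{P}^{\sP} = \PSPACE$. By Theorem \ref{thm: quadrics}, the systems of quadrics satisfying the Chevalley--Warning congruence over all extensions admit no characterization by short, efficiently checkable certificates, unless $\mathrm{NP} = \PSPACE$.
\end{remark}

\begin{remark}
Our lower bounds only see $\zeta(X,t)$ modulo $p$. We do not obtain $\PSPACE$-hardness for counting modulo a prime other than $p$, or for testing whether two zeta functions are exactly equal.
\end{remark}

\subsubsection{Related work}
Von zur Gathen, Karpinski and Shparlinski \cite{GKS96} proved $\sP$-completeness for counting points on sparse curves; see also Milovanov \cite{Mil16}, and the recent hardness result of Maeda and Yano \cite{MY26} for approximate counting. Counting modulo $p$ was studied by Gopalan, Guruswami and Lipton \cite{GGL08} and by Wan \cite{Wan08}. For a sparse hypersurface it takes polynomial time over a fixed field, and becomes NP-hard when the field varies. In these results the field of the points is given explicitly, so that the count is a $\sP$ function. On the algorithmic side, besides \cite{LW08}, we mention Sperber and Voight \cite{SV13} for hypersurfaces with few monomials, and Harvey \cite{Har15} for general schemes. Theorem \ref{thm: upper} comes from evaluating a variant of Harvey's trace formula in small space; the lower bounds are the main content of this paper.

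Over the complex numbers, Scheiblechner \cite{Sch07} proved that connectedness and Betti numbers are $\PSPACE$-hard. This does not bear directly on the zeta function, which is additive over stratifications and does not detect connectedness.

The analogy between point counts depending on two indices and two-dimensional lattice models is due to Kontsevich \cite[\S 3]{Kon09}. He conjectured that the counts attached to a correspondence over $\F_q$ are exactly the partition functions of a lattice model. Proposition \ref{prop: one variable} goes in the opposite direction, and only modulo $p$; we make no claim about his conjecture. The simulation of space-bounded machines by tilings of a strip is classical \cite{vEB97}, and Jeandel and Vanier \cite{JV15} have related the periods of tilings to complexity classes.

\subsection{Summary of the paper}
In \S \ref{sec: norms} we express the number of tilings as a sum of norms. In \S \ref{sec: varieties} we turn sums of norms into point counts, in three ways corresponding to the three hardness theorems. These two sections apply to any tile set.

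In \S \ref{sec: computation} we construct the particular tile sets that we need. Because the outcome is a count modulo $p$, we have to enumerate all their tilings, including the unintended ones.

In \S \ref{sec: upper} we prove Theorem \ref{thm: upper}, and in \S \ref{sec: proofs} we deduce the other theorems.

\section{Notation}

\begin{itemize}
\item We fix a prime $p$, and $q = p^b$ denotes a power of $p$.
\item We write $\Nm$ for the norm from $\F_{q^n}$ to $\F_q$. Its kernel on $\F_{q^n}^{\times}$ is the group of $(q-1)$st powers.
\item A \emph{tile set} is a finite set $T$ with four maps $\cW,\cE,\cS,\cN$ from $T$ to a finite set of \emph{colors}.
\item For $L,n \geq 1$, an \emph{$(L,n)$-tiling} is a sequence $(\tau_i)_{i \in \Z/n}$ in $T$ satisfying the \emph{horizontal} and \emph{vertical conditions}
\[
\cE(\tau_{i-1}) = \cW(\tau_i) \ \text{ for all } i, \qquad \cN(\tau_{i-L}) = \cS(\tau_i) \ \text{ for all } i.
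\]
We denote the number of $(L,n)$-tilings by $Z_T(L,n)$.
\end{itemize}

\section{Tilings and norms}\label{sec: norms}

In this section we carry out the expansion described in the introduction. The first step is the familiar starting point of congruence formulas for zeta functions, as in \cite{Dw60, Ka73}.

\subsection{Expansion of the norm}

\begin{lemma}\label{lem: expansion}
Let $T$ be a finite set, let $e_\tau \in \Z^r$ for $\tau \in T$, and put $f = \sum_{\tau} x^{e_\tau} \in \F_p[x_1^{\pm1}, \ldots, x_r^{\pm 1}]$. Then in $\F_q$ we have
\[
\sum_{x \in (\F_{q^n}^{\times})^r} \Nm f(x) = (-1)^r \, \#\Big\{ (\tau_i) \in T^n \colon \sum_{i=0}^{n-1} q^i e_{\tau_i} \in (q^n-1)\Z^r \Big\}.
\]
\end{lemma}

\begin{proof}
Expand $\Nm f(x) = \prod_{i=0}^{n-1} f(x^{q^i})$. The sum of a monomial $x^e$ over $(\F_{q^n}^{\times})^r$ is $(q^n-1)^r = (-1)^r$ if $e \in (q^n-1)\Z^r$, and is $0$ otherwise.
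\end{proof}

\begin{lemma}\label{lem: carries}
Let $d_0, \ldots, d_{n-1}$ be integers with $|d_i| \leq q-1$. Then $q^n-1$ divides $\sum_i d_i q^i$ if and only if the $d_i$ are all equal to $0$, all equal to $q-1$, or all equal to $-(q-1)$.
\end{lemma}

\begin{proof}
The sum has absolute value at most $q^n-1$, with equality exactly in the last two cases. Outside these cases it is divisible by $q^n-1$ only if it is zero. Then every $d_i$ vanishes, since the first non-zero one would be divisible by $q$.
\end{proof}

\subsection{One variable}
Let $T$ be a tile set with colors in $\{0, \ldots, K-1\}$, and assume that $q > K^2$. Define
\begin{equation}\label{eq: F}
F(x,z) := \sum_{\tau \in T} x^{q \cE(\tau) - \cW(\tau) - K \cS(\tau)} z^{K \cN(\tau)}, \qquad f_L(x) := F(x,x^{q^L}).
\end{equation}

\begin{prop}\label{prop: one variable}
For all $L,n \geq 1$ we have, in $\F_q$,
\[
\sum_{x \in \F_{q^n}^{\times}} \Nm f_L(x) = - Z_T(L,n).
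\]
\end{prop}

\begin{proof}
We apply Lemma \ref{lem: expansion} with $e_\tau = q\cE(\tau) - \cW(\tau) + K(q^L \cN(\tau) - \cS(\tau))$. Modulo $q^n-1$ the power $q^i$ depends only on $i \in \Z/n$. Hence $\sum_i q^i e_{\tau_i} \equiv \sum_i d_i q^i$, where
\[
d_i = \big(\cE(\tau_{i-1}) - \cW(\tau_i)\big) + K \big(\cN(\tau_{i-L}) - \cS(\tau_i)\big).
\]
Since $|d_i| \leq K^2-1 < q-1$, Lemma \ref{lem: carries} shows that this sum is divisible by $q^n-1$ exactly when all $d_i$ vanish. The first bracket has absolute value less than $K$, so $d_i = 0$ if and only if both brackets vanish.
\end{proof}

\subsection{Many variables}
If we give each color its own variables, then we can take $q = p$. Let $T$ be any tile set with $K$ colors. Introduce variables $u_c, v_c$ for each color $c$, and put
\[
h_L(u,v) := \sum_{\tau \in T} u_{\cE(\tau)}^{p} \, u_{\cW(\tau)}^{-1} \, v_{\cN(\tau)}^{p^L} \, v_{\cS(\tau)}^{-1}.
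\]
For $p=2$ there are some extra terms, which we now name.

\begin{defn}\label{def: loose}
A sequence $(\tau_i)_{i \in \Z/n}$ is a \emph{loose $(L,n)$-tiling} if
\begin{itemize}
\item it satisfies the horizontal condition, or both $\cE(\tau_i)$ and $\cW(\tau_i)$ are independent of $i$; and
\item it satisfies the vertical condition, or both $\cN(\tau_i)$ and $\cS(\tau_i)$ are independent of $i$.
\end{itemize}
We let $Z'_T(L,n)$ be the number of loose $(L,n)$-tilings if $p=2$, and $Z'_T(L,n) := Z_T(L,n)$ if $p$ is odd.
\end{defn}

\begin{prop}\label{prop: many variables}
Take $q=p$. For all $L,n \geq 1$ we have, in $\F_p$,
\[
\sum_{(u,v) \in (\F_{p^n}^{\times})^{2K}} \Nm h_L(u,v) = Z'_T(L,n).
\]
\end{prop}

\begin{proof}
In Lemma \ref{lem: expansion}, the variable $u_c$ imposes the condition that $p^n-1$ divide $\sum_i d_{c,i}\, p^i$, where
\[
d_{c,i} = \mathbf{1}[\cE(\tau_{i-1}) = c] - \mathbf{1}[\cW(\tau_i) = c].
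\]
If $p$ is odd then, by Lemma \ref{lem: carries}, these conditions say that all $d_{c,i}$ vanish. This is the horizontal condition.

If $p=2$ they say that each $d_{c,i}$ is independent of $i$. Suppose that this holds and that the $d_{c,i}$ are not all zero. As $\sum_c d_{c,i} = 0$, there are colors $c,c'$ with $d_{c,i} = 1$ and $d_{c',i} = -1$ for all $i$, so $\cE(\tau_i)$ and $\cW(\tau_i)$ are constant. Conversely, if they are constant then so is each $d_{c,i}$.

The variables $v_c$ give the vertical conditions in the same way.
\end{proof}

\section{Varieties attached to a tile set}\label{sec: varieties}

We now convert the sums of \S \ref{sec: norms} into numbers of points.

\subsection{Setup}\label{subsec: setup}
The following normalization is in force in \S \ref{subsec: plane} and \S \ref{subsec: smooth}. Given a tile set, relabel its colors to lie in $\{2, \ldots, K-2\}$ for some $K \geq 4$. Then add two tiles, with
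\[
(\cW,\cE,\cS,\cN) = (1,0,0,0) \quad \text{and} \quad (\cW,\cE,\cS,\cN) = (0,0,0,K-1).
\]
No tile has $\cE = 1$ or $\cS = K-1$, so the new tiles occur in no tiling and the numbers of tilings are unchanged. Call the enlarged set $T$, and choose $q = p^b$ with
\[
q > K^2, \qquad b \geq \# T, \qquad p \nmid b.
\]

The new tiles contribute the exponents $-1$ and $K(K-1)q^L$ to $f_L$, and all other exponents lie strictly between these. So $f_L$ has a simple pole at $0$, and a pole of order $K(K-1)q^L$ at $\infty$. Neither order is divisible by $q-1$, because $0 < K(K-1) < q-1$.

We will repeatedly use the following observation. If $n \equiv 1 \pmod{q-1}$ then $\Nm a = a^n = a$ for $a \in \F_q$. Hence for $a \in \F_q^{\times}$ and $c \in \F_{q^n}$,
\begin{equation}\label{eq: kummer}
\#\{ y \in \F_{q^n} \colon y^{q-1} c = a \} = \begin{cases} q-1 & \text{if } \Nm c = a, \\ 0 & \text{otherwise.} \end{cases}
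\end{equation}

\subsection{Plane curves}\label{subsec: plane}
By \eqref{eq: kummer}, a Kummer curve counts the $x$ at which the norm takes one given value. To sum the norms, we take several disjoint copies of each such curve.

\begin{const}\label{const: plane}
Let $\lambda := b^{-1} \Tr_{\F_q/\F_p}$. This map is $\F_p$-linear and Galois invariant, and $\lambda(1) = 1$. Write $\widetilde{\lambda}(a) \in \{0, \ldots, p-1\}$ for the integer representing $\lambda(a)$. For $1 \leq j \leq p-1$ put
\[
P_j(t) := \prod_{a \in \F_q, \ \widetilde{\lambda}(a) \geq j} (t-a) \in \F_p[t].
\]
Define
\[
\Phi(x,y,z) := \prod_{j=1}^{p-1} P_j\Big( (x^j y)^{q-1} (x^q-x)^{q-1} F(x,z) \Big).
\]
This is a polynomial, since the exponents of $x$ in $F$ are greater than $-(q-1)$. Let $C_L$ be the curve $\Phi(x,y,x^{q^L}) = 0$.
\end{const}

\begin{prop}\label{prop: plane}
If $n \equiv 1 \pmod{(q-1)\,p!}$, then
\[
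\# C_L(\F_{q^n}) \equiv Z_T(L,n) - Z_T(L,1) \pmod p.
\]
\end{prop}

\begin{proof}
Put $g := (x^q-x)^{q-1} f_L$, a polynomial vanishing on $\F_q$. The set $C_L(\F_{q^n})$ is the union of the sets
\[
Y_{j,a} := \{ (x,y) \in \F_{q^n}^2 \colon (x^jy)^{q-1} g(x) = a \}, \qquad a \in \F_q^{\times}, \quad 1 \leq j \leq \widetilde{\lambda}(a).
\]
A point of $Y_{j,a}$ has $x \notin \F_q$ and $\Nm g(x) = a$.

We claim that the $Y_{j,a}$ are disjoint. If $(x,y)$ lies in both $Y_{j,a}$ and $Y_{j',a'}$, then $a = \Nm g(x) = a'$, and so $x^{(q-1)(j-j')} = 1$. Suppose that $j > j'$. Then $x^{j-j'} \in \F_q$, so the degree of $x$ over $\F_q$ is less than $p$. This degree also divides $n$, which is prime to $p!$. Hence $x \in \F_q$, a contradiction.

Therefore \eqref{eq: kummer} gives
\[
\# C_L(\F_{q^n}) = (q-1) \sum_{x \in \F_{q^n} - \F_q} \widetilde{\lambda}(\Nm g(x)) \equiv - \lambda \Big( \sum_{x \in \F_{q^n} - \F_q} \Nm f_L(x) \Big) \pmod p.
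\]
For $x \in \F_q^{\times}$ we have $\Nm f_L(x) = f_L(x)$. So by Proposition \ref{prop: one variable}, applied in degrees $n$ and $1$, the last sum equals $-Z_T(L,n) + Z_T(L,1)$. This lies in $\F_p$, where $\lambda$ is the identity.
\end{proof}

\subsection{Smooth curves}\label{subsec: smooth}
To pass to smooth models we must control the multiplicities of the zeros of $f_L$. The following bound is known; see \cite{MCJ73, Mat07}. We include the short proof.

\begin{lemma}\label{lem: multiplicity}
Let $f$ be a Laurent polynomial over $\overline{\F}_p$ with $r$ terms, which vanishes to order exactly $\mu$ at a non-zero point. If $\mu_0, \mu_1, \ldots$ are the base $p$ digits of $\mu$, then $r \geq \prod_i (\mu_i+1)$.
\end{lemma}

\begin{proof}
We may assume that $f = \sum_e c_e x^e$ is a polynomial and that the point is $1$. Then $\sum_e c_e \binom{e}{s}$, the coefficient of $(x-1)^s$ in $f$, is zero for $s < \mu$ and non-zero for $s = \mu$. Let $I$ be the set of $0 \leq i \leq \mu$ with $p \nmid \binom{\mu}{i}$, and consider the matrix
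\[
M_{ij} := \sum_e c_e \binom{e}{i} \binom{e}{\mu-j}, \qquad i,j \in I.
\]
It has rank at most $r$. As a function of $e$, the product $\binom{e}{i}\binom{e}{k}$ is an integer combination of the $\binom{e}{s}$ with $s \leq i+k$, the top coefficient being $\binom{i+k}{i}$. So $M_{ij} = 0$ for $i<j$, while $M_{ii} \neq 0$. Hence $r \geq \# I$, and $\# I = \prod_i (\mu_i+1)$ by Lucas's theorem.
\end{proof}

For $a \in \F_q^{\times}$, let $X_{L,a}$ be the smooth projective model of $y^{q-1} f_L(x) = a$. The cover $x \colon X_{L,a} \to \mathbf{P}^1$ is totally ramified over the simple pole $0$ of $f_L$, so $X_{L,a}$ is geometrically irreducible.

\begin{prop}\label{prop: smooth}
If $n \equiv 1 \pmod{q-1}$, then in $\F_q$ we have
\[
\sum_{a \in \F_q^{\times}} a \cdot \# X_{L,a}(\F_{q^n}) = Z_T(L,n).
\]
\end{prop}

\begin{proof}
We first check that no zero or pole of $f_L$ has order divisible by $q-1$. For the poles this was noted in \S \ref{subsec: setup}. A positive multiple of $q-1$ has base $p$ digit sum at least $b(p-1)$. Indeed, replacing it by the sum of its base $q$ digits does not increase the base $p$ digit sum, and repeating this leads to $q-1$. By Lemma \ref{lem: multiplicity}, a zero of such an order would require more than $b \geq \#T$ terms.

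Now sort the points of $X_{L,a}(\F_{q^n})$ by their images $x_0 \in \mathbf{P}^1(\F_{q^n})$. If $x_0$ is neither a zero nor a pole of $f_L$, then by \eqref{eq: kummer} it contributes $(q-1) \Nm f_L(x_0)$ to the sum. By Proposition \ref{prop: one variable} these contributions add up to $Z_T(L,n)$.

Otherwise, write $f_L = c t^{\mu} + (\text{higher terms})$ with $c \neq 0$, for a local parameter $t$ at $x_0$. Put $\delta := \gcd(\mu,q-1) < q-1$. There are $\delta$ geometric points over $x_0$, and they are distinguished by the value $\eta$ of $y^{(q-1)/\delta} t^{\mu/\delta}$. So the rational points over $x_0$ correspond to the solutions $\eta \in \F_{q^n}$ of $c \eta^{\delta} = a$. Their number depends only on the coset of $a$ modulo $(\F_q^{\times})^{\delta}$. This subgroup is non-trivial, so the elements of each coset sum to zero. Hence $x_0$ contributes $0$.
\end{proof}

\subsection{Hypersurfaces}
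The last construction works for every $n$. Here $T$ is any tile set with $K$ colors, and $q=p$. Let $V_{T,L} \subset \mathbf{G}_m^{2K} \times \A^{p-1}$ be the hypersurface
\[
t_1^{p-1} + \cdots + t_{p-2}^{p-1} = h_L(u,v) \, t_0^{p-1},
\]
where the left side is $0$ if $p=2$.

\begin{prop}\label{prop: hypersurface}
For all $L,n \geq 1$ we have $N_n(V_{T,L}) \equiv - Z'_T(L,n) \pmod p$.
\end{prop}

\begin{proof}
Put $Q = p^n$. By Proposition \ref{prop: many variables}, it is enough to show that for $c \in \F_Q$ the form
\[
H := t_1^{p-1} + \cdots + t_{p-2}^{p-1} - c\, t_0^{p-1}
\]
has $-\Nm c$ zeros in $\F_Q^{p-1}$, modulo $p$.

The number of zeros is congruent to $\sum_t (1-H(t)^{Q-1}) = -\sum_t H(t)^{Q-1}$. A monomial has non-zero sum over $\F_Q^{p-1}$ only if all its exponents are positive multiples of $Q-1$. Since $H^{Q-1}$ is homogeneous of degree $(p-1)(Q-1)$, the only such monomial in it is $(t_0 \cdots t_{p-2})^{Q-1}$. This has sum $(-1)^{p-1} = 1$, and its coefficient is
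\[
\binom{Q-1}{k, \ldots, k} (-c)^k, \qquad k = 1 + p + \cdots + p^{n-1}.
\]
By the theorems of Lucas and Wilson, the multinomial coefficient is congruent to $((p-1)!)^n \equiv (-1)^n$. Also $(-c)^k = \Nm(-c) = (-1)^n \Nm c$. So the coefficient is $\Nm c$.
\end{proof}

\section{Tile sets attached to a computation}\label{sec: computation}

Fix a $\PSPACE$-complete language $\Cal{L} \subset \{0,1\}^*$ that is decidable in deterministic linear space. (Any $\PSPACE$-complete language has this property after padding.) In this section we build a tile set whose periods encode $\Cal{L}$.

\subsection{Encoding words as periods}
A tiling of period $n$ also has every multiple of $n$ as a period. We therefore encode words by integers that do not divide one another.

\begin{defn}
An integer $m$ is \emph{admissible} if there are a prime $\ell \geq 5$ and an integer $t \geq 0$ such that
\[
m = \ell\,(1 + \ell!\, t) \quad \text{and} \quad m \text{ has exactly } \ell^2-1 \text{ binary digits}.
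\]
Then $\ell$ is the least prime factor of $m$. If the least non-negative residue of $t$ modulo $2^{\ell}$ has binary expansion $1w$, we call the word $w$ the \emph{label} of $m$.
\end{defn}

\begin{lemma}\label{lem: admissible}
\leavevmode
\begin{enumerate}
\item If $m'$ and $m$ are admissible and $m' \mid m$, then $m'=m$.
\item Fix positive integers $D$ and $\ell_0$. Given $w$, one can compute in polynomial time an admissible $m$ with label $w$, such that $\ell \geq \ell_0$ and $\ell \equiv m \equiv 1 \pmod D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The least prime factor of $m'$ is at least that of $m$, so $m'$ has at least as many binary digits as $m$. A proper divisor has fewer.

(2) Let $\ell$ be the least prime with $\ell \equiv 1 \pmod D$ and $\ell \geq \max(5,\ell_0,|w|+1)$. It is $O(|w|+1)$ by the prime number theorem for arithmetic progressions. As $t$ runs over the residue class modulo $2^\ell$ prescribed by $w$, the integers $\ell(1+\ell!\,t)$ form an arithmetic progression with difference $\ell \cdot \ell! \cdot 2^{\ell} \leq 2^{\ell^2-2}$. So one of them lies in $[2^{\ell^2-2}, 2^{\ell^2-1})$, and we can find it by a division. Finally $\ell > D$, so $D \mid \ell!$ and $m \equiv \ell \equiv 1 \pmod D$.
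\end{proof}

Given an integer with $k$ binary digits, we can test whether it is admissible and extract its label in polynomial time and space $O(k)$. The label has length less than $\sqrt{k+1}$. So the admissible integers with label in $\Cal{L}$ are recognized by a deterministic machine $\Cal{M}$ running in space $O(k)$ and time $2^{O(\sqrt{k})}$. After enlarging the alphabet, we may assume that $\Cal{M}$ has one tape and never leaves the $k$ input cells, the first and last of which are marked. We write its configurations as words of length $k$, recording the state in the cell under the head. A halting configuration is regarded as its own successor.

\begin{defn}\label{def: A}
Let $\Cal{A}$ be the set of $m$ that $\Cal{M}$ accepts within $m-1$ steps.
\end{defn}

All elements of $\Cal{A}$ are admissible. Since $m \geq 2^{k-1}$, there is a constant $\ell_0$ such that, for admissible $m$ with label $w$ and $\ell \geq \ell_0$,
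\begin{equation}\label{eq: A and L}
m \in \Cal{A} \iff w \in \Cal{L}.
\end{equation}

\subsection{A graph with prescribed cycles}
We add a clock to $\Cal{M}$, so that an accepting computation on $m$ closes up into a cycle of length exactly $m$.

\begin{const}
The vertices of the directed graph $\Cal{G}$ are the triples $(m,c,\gamma)$ in which $m$ is a positive integer, say with $k$ binary digits, $0 \leq c < m$, and $\gamma$ is a configuration of $\Cal{M}$ on $k$ cells. The edges are
\begin{align*}
(m,c,\gamma) &\longrightarrow (m,c+1,\gamma^+) && \text{if } c+1<m, \\
(m,m-1,\gamma) &\longrightarrow (m,0,\gamma_0(m)) && \text{if } \gamma \text{ is accepting}.
\end{align*}
Here $\gamma^+$ is the successor of $\gamma$, if it has one, and $\gamma_0(m)$ is the initial configuration on input $m$. We let $\Cal{G}_m$ be the subgraph on the vertices with first entry $m$.
\end{const}

\begin{lemma}\label{lem: cycles}
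The graph $\Cal{G}_m$ has no cycle if $m \notin \Cal{A}$. If $m \in \Cal{A}$ it has exactly one cycle, and this has length $m$.
\end{lemma}

\begin{proof}
Edges of the first kind increase $c$. So a cycle contains an edge of the second kind, and passes through $(m,0,\gamma_0(m))$. Every vertex has at most one outgoing edge. The path from $(m,0,\gamma_0(m))$ follows $m-1$ steps of $\Cal{M}$, and returns to its starting point if and only if the configuration it has reached is accepting.
\end{proof}

Writing $m$, $c$ and $\gamma$ on three parallel tracks makes each vertex a word of length $k$ over a fixed finite alphabet $\Sigma$. An edge is then a word of length $k$ over $\Sigma \times \Sigma$. The set of edges is a regular language. Indeed, equality, comparison and incrementation of binary numbers, being an initial or an accepting configuration, and one step of a one-tape machine can each be checked by a finite automaton that reads the tracks in parallel.

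Fix a deterministic finite automaton accepting the edges of $\Cal{G}$, with initial state $s_0$. It does not accept the empty word, so $s_0$ is not final. By adding states, we may assume that no transition enters $s_0$ and that the number of final states is even. For a given $m$ with $k$ digits, take the product with the chain of $k+1$ states that checks that the first track spells $m$. This gives an automaton for $\Cal{G}_m$ with $O(k)$ states and the same properties, computable from $m$ in polynomial time.

\subsection{The tiles}

\begin{const}\label{const: tiles}
Start from one of the automata above.
\begin{itemize}
\item Let $T_1$ have one tile $(\cW,\cE,\cS,\cN) = (s,s',\sigma,\sigma')$ for each transition from $s$ to $s'$ on the letter $(\sigma,\sigma')$.
\item Let $T_0$ consist of $T_1$ together with one \emph{separator} $(s,s_0,\star,\star)$ for each final state $s$, where $\star$ is a new color.
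\item Let $T$ be the disjoint union of $T_0$ and $p-1$ copies of $T_1$, on disjoint sets of colors.
\end{itemize}
We write $T(\Cal{G})$ or $T(\Cal{G}_m)$ for $T$, according to the automaton used.
\end{const}

The copies of $T_1$ serve to cancel the tilings without a separator, over which we have no control.

\begin{prop}\label{prop: tilings}
Let $m$ be admissible, with $L-1$ binary digits. The following congruences hold modulo $p$.
\begin{enumerate}
\item For $T = T(\Cal{G})$ we have $Z_T(L,1) \equiv 0$, and
\[
Z_T(L,Lm) \equiv \begin{cases} Lm & \text{if } m \in \Cal{A}, \\ 0 & \text{otherwise.} \end{cases}
\]
\item For $T = T(\Cal{G}_m)$ and every $n \geq 1$, we have
\[
Z'_T(L,n) \equiv \begin{cases} Lm & \text{if } m \in \Cal{A} \text{ and } Lm \mid n, \\ 0 & \text{otherwise.} \end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
By the horizontal condition, a tiling uses only one of the $p$ pieces of $T$. Hence $Z_T \equiv Z_{T_0} - Z_{T_1}$, which is the number of tilings by $T_0$ containing a separator. We count these, viewing an $(L,n)$-tiling as an $n$-periodic sequence indexed by $\Z$.

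By the vertical condition, $\tau_i$ is a separator if and only if $\tau_{i+L}$ is. Let $i$ and $i+k+1$ be consecutive positions of separators, so that $k \leq L-1$. For $t \in \Z$, let $\omega_t$ be the word formed by the colors $\cS(\tau_j)$ for $i+tL < j \leq i+tL+k$. The colors $\cN(\tau_j)$ of the same tiles form the word $\omega_{t+1}$. These tiles lie between two separators, so they describe a run of the automaton from $s_0$ to a final state. Thus $k \geq 1$, and $\omega_t \to \omega_{t+1}$ is an edge.

The sequence $(\omega_t)$ has period dividing $n/\gcd(n,L)$. By Lemma \ref{lem: cycles}, it runs around the cycle of some $m' \in \Cal{A}$ with $k$ binary digits, and
\[
m' \mid n/\gcd(n,L).
\]
For $n=1$ this is impossible. For $T(\Cal{G})$ and $n = Lm$ it forces $m'=m$, by Lemma \ref{lem: admissible}(1). For $T(\Cal{G}_m)$ we have $m'=m$ by construction.

So in the cases under consideration, a tiling with a separator can exist only if $m \in \Cal{A}$, and then $k = L-1$. Its separators form a single residue class modulo $L$, which gives $L \mid n$ and $m \mid n/L$. Since the automaton is deterministic, the tiling is determined by the position $i \in \{0, \ldots, L-1\}$ of a separator and the vertex $\omega_0$ of the cycle. Conversely, if $m \in \Cal{A}$ and $Lm \mid n$, then these $Lm$ choices give distinct $(L,n)$-tilings. This proves (1), and also (2) for odd $p$.

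It remains to consider loose tilings for $p=2$. They too use only one piece of $T$, so $Z'_T$ is congruent to the number of loose tilings by $T_0$ containing a separator. Take such a sequence. If $\cN$ and $\cS$ are constant on it, then both equal $\star$, so the vertical condition holds in any case. If $\cE$ and $\cW$ are constant on it, then $\cE = s_0$ throughout. As no transition enters $s_0$, the sequence then repeats a single separator. So the loose tilings that contain a separator and are not tilings are in bijection with the final states, whose number is even.
\end{proof}

\section{Counting points in polynomial space}\label{sec: upper}

We now prove Theorem \ref{thm: upper}. Following Harvey \cite{Har15}, we use Dwork's trace formula for powers of integral lifts of the equations.

\subsection{A trace formula}
Let $g = \sum_e g_e x^e \in \Z[x_1, \ldots, x_r]$ have degree at most $\delta$ in each variable. Let $A_g$ be the square matrix with entries $g_{pv-u}$, for $u,v \in \{0, \ldots, \delta\}^r$. Put $Q = p^n$, and let $\mu_{Q-1}$ be the group of $(Q-1)$st roots of unity in the ring of Witt vectors of $\F_Q$.

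\begin{lemma}\label{lem: dwork}
We have
\[
\sum_{x \in \mu_{Q-1}^r} \prod_{i=0}^{n-1} g(x^{p^i}) = (Q-1)^r \Tr(A_g^n).
\]
\end{lemma}

\begin{proof}
The left side is $(Q-1)^r$ times the sum of $\prod_i g_{e_i}$ over the sequences $(e_i)_{i \in \Z/n}$ in $\{0, \ldots, \delta\}^r$ with $\sum_{i=0}^{n-1} p^i e_i \in (Q-1)\Z^r$. This condition is invariant under cyclic shifts. So for such a sequence the vectors
\[
u_j := \frac{1}{Q-1} \sum_{i=0}^{n-1} p^i e_{i+j}
\]
lie in $\{0, \ldots, \delta\}^r$, and they satisfy $e_j = pu_{j+1} - u_j$. Conversely, if $(u_j)_{j \in \Z/n}$ is given and $e_j := pu_{j+1}-u_j$, then the displayed formula holds by telescoping. This matches the non-zero terms of the sum with those of $\Tr(A_g^n)$.
\end{proof}

Let $X \subset \A^r$ be defined by $f_1, \ldots, f_s$, which we lift to polynomials with coefficients in $\{0, \ldots, p-1\}$. Let $\kappa \geq 1$. For $k \in \{0, \ldots, \kappa\}^s$ and $I \subset \{1, \ldots, r\}$, let $g_{k,I}$ be the polynomial in the variables indexed by $I$ that is obtained from $\prod_j f_j^{(p-1)\kappa k_j}$ by setting the other variables to zero.

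\begin{prop}\label{prop: formula}
For all $n \geq 1$ we have
\begin{equation}\label{eq: formula}
N_n(X) \equiv \sum_{k,I} \Big( \prod_{j=1}^s (-1)^{k_j} \binom{\kappa}{k_j} \Big) (p^n-1)^{\# I} \Tr(A_{g_{k,I}}^n) \pmod{p^{\kappa}}.
\end{equation}
\end{prop}

\begin{proof}
For $x \in (\mu_{Q-1} \cup \{0\})^r$, put $H_j(x) := \prod_{i=0}^{n-1} f_j(x^{p^i})^{p-1}$. Modulo $p$ this is $f_j(x)^{Q-1}$, which is $0$ if $f_j$ vanishes at the reduction of $x$, and $1$ if not. Hence $\prod_j (1-H_j(x)^{\kappa})^{\kappa}$ is congruent modulo $p^{\kappa}$ to $1$ if $x$ reduces to a point of $X$, and to $0$ otherwise. Expand this product by the binomial theorem, sort the $x$ by their sets $I$ of non-zero coordinates, and apply Lemma \ref{lem: dwork}.
\end{proof}

\subsection{Evaluation of the formula}
We use the following facts \cite{Co85, HAB02}. On inputs of length $M$, iterated sums and products of integers, division with remainder, and powers of an integer matrix with exponent at most $M$ can all be computed in space $O(\log^2 M)$. As usual, the output is not counted as space. A composition of boundedly many such computations runs in space $(\log M)^{O(1)}$, since each digit of an intermediate result can be recomputed when it is needed.

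\begin{proof}[Proof of Theorem \ref{thm: upper}]
Let $\nu$ be the length of the input, and take $\kappa = nr+1$. Since $0 \leq N_n(X) \leq p^{nr}$, the count is the least non-negative residue of the right side of \eqref{eq: formula}.

The following quantities are all bounded by some $M = 2^{\nu^{O(1)}}$: the integers $p$, $n$ and $\kappa$; the number of pairs $(k,I)$; the degrees of the $g_{k,I}$; the sizes of the matrices; and the lengths of all the integers that occur. Pad the input to length $M$. The right side of \eqref{eq: formula} and its residue are then obtained in a bounded number of stages, each of which applies one of the operations above to a list of inputs. Here the products of polynomials, whose coefficients are non-negative, are reduced to products of integers by Kronecker substitution. The space used is $(\log M)^{O(1)} = \nu^{O(1)}$. Two more divisions extract any required digit.

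By \eqref{eq: zeta}, $a_n(X)$ is the coefficient of $t^n$ in
\[
\sum_{j=0}^{n} \frac{1}{j!} \Big( \sum_{i=1}^{n} N_i(X) \frac{t^i}{i} \Big)^j.
\]
After clearing denominators, this takes boundedly many further stages of the same kind. In particular $\Count_p$ and $\Coeff_p$ lie in $\PSPACE$.

For $\CW_p$, take $\kappa = 1$ in \eqref{eq: formula}. This writes $N_n(X) \bmod p$ as a signed sum of traces of $n$th powers of matrices, where the signs and the matrices do not depend on $n$. The sum $R$ of their sizes is at most $2^{\nu^{O(1)}}$. By the Cayley--Hamilton theorem, the sequence $N_n(X) \bmod p$ satisfies a monic linear recurrence of order $R$. So it is enough to test $n = 1, \ldots, R$ in turn, which takes polynomial space.
\end{proof}

\section{Proofs of the hardness theorems}\label{sec: proofs}

We now combine \S \ref{sec: varieties} and \S \ref{sec: computation}. By Theorem \ref{thm: upper}, only hardness remains to be shown. Since $\PSPACE$ is closed under complement, we may reduce from $\Cal{L}$ or from its complement.

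\subsection{Curves}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: smooth}]
Apply \S \ref{subsec: setup} to the tile set $T(\Cal{G})$. This fixes $q$, the Laurent polynomial $F$ of \eqref{eq: F}, and the polynomial $\Phi$ of Construction \ref{const: plane}. None of them depends on the input. Put $D := (q-1)\,p!$, and let $\ell_0$ be as in \eqref{eq: A and L}.

Given a word $w$, compute $\ell$ and $m$ by Lemma \ref{lem: admissible}(2), and put
\[
L := \ell^2, \qquad n := Lm.
\]
Then $n \equiv 1 \pmod D$. The integer $n$ has $O(L)$ binary digits. The equations of $C_L$ and $X_{L,a}$ have a bounded number of monomials, whose exponents have $O(L)$ binary digits. So all of these are computed from $w$ in polynomial time.

By Proposition \ref{prop: tilings}(1) and \eqref{eq: A and L}, the number $Z_T(L,n)$ is $1$ modulo $p$ if $w \in \Cal{L}$ and $0$ modulo $p$ otherwise, while $Z_T(L,1) \equiv 0$. Proposition \ref{prop: plane} now gives
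\[
p \mid N_{bn}(C_L) \iff w \notin \Cal{L},
\]
which proves Theorem \ref{thm: main}. Likewise, Proposition \ref{prop: smooth} gives
\[
\sum_{a \in \F_q^{\times}} a \cdot \#X_{L,a}(\F_{q^n}) = 0 \ \text{ in } \F_q \iff w \notin \Cal{L}.
\]
The sum is determined by the $q-1$ counts modulo $p$, which proves Theorem \ref{thm: smooth}.
\end{proof}

\subsection{Quadratic equations}

\begin{proof}[Proof of Theorem \ref{thm: quadrics}]
Given $w$, compute $\ell$ and $m$ by Lemma \ref{lem: admissible}(2), with $D = p$ and $\ell_0$ as in \eqref{eq: A and L}. Put $L := \ell^2$ and $n := Lm$, so that $n \equiv 1 \pmod p$. The tile set $T = T(\Cal{G}_m)$ has $O(L)$ tiles and colors.

We rewrite $V_{T,L}$ using equations of degree at most $2$. Introduce a variable for the inverse of each torus coordinate. By repeated squaring, the equation of $V_{T,L}$ is then computed by polynomially many additions, subtractions and multiplications. Introduce one variable and one equation for the result of each operation. The resulting scheme $X$ is isomorphic to $V_{T,L}$, and is computed from $w$ in polynomial time.

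By Propositions \ref{prop: hypersurface} and \ref{prop: tilings}(2), for every $j \geq 1$ we have
\[
N_j(X) \equiv \begin{cases} -1 & \text{if } w \in \Cal{L} \text{ and } n \mid j, \\ 0 & \text{otherwise} \end{cases} \pmod p.
\]
This reduces the complement of $\Cal{L}$ to $\Count_p$ and to $\CW_p$. Finally, differentiating \eqref{eq: zeta} gives
\[
n\, a_n(X) = \sum_{j=1}^n N_j(X)\, a_{n-j}(X).
\]
The $a_i(X)$ are integers, and $p \mid N_j(X)$ for $j<n$. So $a_n(X) \equiv N_n(X) \pmod p$, which gives the reduction to $\Coeff_p$.
\end{proof}

\begin{thebibliography}{HAB02}

\bibitem[Co85]{Co85}
S.~A. Cook, \emph{A taxonomy of problems with fast parallel algorithms}, Inform. and Control \textbf{64} (1985), 2--22.

\bibitem[Dw60]{Dw60}
B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem[vEB97]{vEB97}
P.~van Emde Boas, \emph{The convenience of tilings}, Complexity, Logic, and Recursion Theory, Lecture Notes in Pure and Appl. Math., vol. 187, Dekker, 1997, 331--363.

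\bibitem[GKS96]{GKS96}
J.~von zur Gathen, M.~Karpinski, and I.~Shparlinski, \emph{Counting curves and their projections}, Comput. Complexity \textbf{6} (1996), 64--99.

\bibitem[GGL08]{GGL08}
P.~Gopalan, V.~Guruswami, and R.~J. Lipton, \emph{Algorithms for modular counting of roots of multivariate polynomials}, Algorithmica \textbf{50} (2008), 479--496.

\bibitem[Har15]{Har15}
D.~Harvey, \emph{Computing zeta functions of arithmetic schemes}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1379--1401.

\bibitem[HAB02]{HAB02}
W.~Hesse, E.~Allender, and D.~A.~M. Barrington, \emph{Uniform constant-depth threshold circuits for division and iterated multiplication}, J. Comput. System Sci. \textbf{65} (2002), 695--716.

\bibitem[JV15]{JV15}
E.~Jeandel and P.~Vanier, \emph{Characterizations of periods of multi-dimensional shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 431--460.

\bibitem[Ka73]{Ka73}
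N.~M. Katz, \emph{Une formule de congruence pour la fonction $\zeta$}, SGA 7 II, Expos\'e XXII, Lecture Notes in Math., vol. 340, Springer, 1973.

\bibitem[Kon09]{Kon09}
M.~Kontsevich, \emph{Notes on motives in finite characteristic}, Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math., vol. 270, Birkh\"auser, 2009, 213--247.

\bibitem[LW08]{LW08}
A.~G.~B. Lauder and D.~Wan, \emph{Counting points on varieties over finite fields of small characteristic}, Algorithmic Number Theory, Math. Sci. Res. Inst. Publ., vol. 44, Cambridge Univ. Press, 2008, 579--612.

\bibitem[MY26]{MY26}
Y.~Maeda and H.~Yano, \emph{Quantum algorithms and hardness for point-count approximation over finite fields}, arXiv:2608.23929.

\bibitem[MCJ73]{MCJ73}
J.~L. Massey, D.~J. Costello, and J.~Justesen, \emph{Polynomial weights and code constructions}, IEEE Trans. Inform. Theory \textbf{19} (1973), 101--110.

\bibitem[Mat07]{Mat07}
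S.~Mattarei, \emph{Root multiplicities and number of nonzero coefficients of a polynomial}, J. Algebra Appl. \textbf{6} (2007), 469--475.

\bibitem[Mil16]{Mil16}
A.~Milovanov, \emph{$\#$P- and $\oplus$P-completeness of counting roots of a sparse polynomial}, arXiv:1608.07564.

\bibitem[Sch07]{Sch07}
P.~Scheiblechner, \emph{On the complexity of deciding connectedness and computing Betti numbers of a complex algebraic variety}, J. Complexity \textbf{23} (2007), 359--379.

\bibitem[SV13]{SV13}
S.~Sperber and J.~Voight, \emph{Computing zeta functions of nondegenerate hypersurfaces with few monomials}, LMS J. Comput. Math. \textbf{16} (2013), 9--44.

\bibitem[Wan08]{Wan08}
D.~Wan, \emph{Modular counting of rational points over finite fields}, Found. Comput. Math. \textbf{8} (2008), 597--605.

\end{thebibliography}

\end{document}
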